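\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The R\'enyi-Ulam Pathological Liar Game with a Linear Number of Lies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F^*_k(q)$ be the least number of elements with which Paul wins the
$q$-round pathological liar game with $k$ lies, and let
$S=2^q/\binom{q}{\leq k}$ be the sphere bound. Ellis, Ponomarenko and Yan
proved that for fixed $k$ the difference $F^*_k(q)-S$ is bounded by a
constant depending on $k$. We determine $F^*_k(q)$ exactly for all large $q$
and all $k\leq\tau q-\sqrt q\log q$, where $\tau=(3-\sqrt5)/4$. It is always
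$\lceil S\rceil$ or $\lceil S\rceil+1$. The same proof solves the original
R\'enyi-Ulam game in this range, extending Spencer's solution for fixed $k$.
The constant $\tau$ is best possible: if $k/q$ stays below $1/2$ by a fixed
amount and $k$ exceeds $\tau q$ by a large multiple of $\sqrt q$, then
$F^*_k(q)-S$ is exponentially large. For $k/q$ tending to a limit in
$(\tau,1/2)$, even the ratio $F^*_k(q)/S$ stays away from $1$.
\end{abstract}

\section{Introduction}

The {\em pathological liar game} is played by Paul and Carole for $q$ rounds
on a set of $n$ elements. In a round, Paul divides the elements into two
sides, and Carole charges one {\em lie} to every element on the side of her
choice. An element {\em survives} as long as it has at most $k$ lies. Paul
wins if some element survives to the end. The game was introduced by Ellis and
Yan \cite{EY04} and studied in this form by Ellis, Ponomarenko and Yan
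\cite{EPY05}. Our main result, Theorem \ref{thm:main} in Section
\ref{sec:vector}, is that the least $n$ for which Paul wins is within one of
the rounded sphere bound, for any number of lies up to about $0.19098\,q$.
Theorem \ref{thm:exact} gives the exact value, and Theorem \ref{thm:converse}
shows that this fraction of lies cannot be increased.

The {\em original liar game} of R\'enyi \cite{R61} and Ulam \cite{U76} has the
same moves, but Paul wins if at most one element survives. Its winning
strategies are error-correcting codes with feedback; see Pelc \cite{P02} for a
survey and desJardins \cite{D02} for further work on exact values. Spencer
\cite{S92} solved the original game for fixed $k$ and large $q$. For a linear
number of lies, the fraction $(3-\sqrt5)/4$ is known to govern the exponential
growth rate of the largest winning $n$. Berlekamp \cite{B68} showed that above
this fraction the rate is smaller than that of the sphere bound, and Zigangirov
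\cite{Z76} showed that below it the two rates agree.

Less has been known about the pathological game. The results of \cite{EPY05},
and their extension to other channels by Ellis and Nyman \cite{EN09}, concern a
bounded number of lies. For $k=\lfloor fq\rfloor$ with $0<f<1/2$, Cooper and
Ellis \cite{CE10} proved that $O(\sqrt{\log\log q}/(1-2f))$ times the sphere
bound suffices. We treat both games at once, by finding strategies that leave
exactly one survivor. We use Berlekamp's weight function, his translation of
states, and his infinite table of winning states, as well as Spencer's
arithmetic analysis of the first $k$ rounds. The new ingredients are a
monotonicity theorem for Berlekamp's table and a strategy that brings the game
within the scope of that theorem.

Section \ref{sec:vector} fixes notation and states the results. Section
\ref{sec:weight} recalls the weight function and proves the lower bound for
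many lies. Section \ref{sec:table} derives Berlekamp's table in closed form.
In Section \ref{sec:dominated} we prove that Paul can leave exactly one
survivor from any state dominated by an entry of the table, and in Section
\ref{sec:reach} we show how he reaches such a state. Section \ref{sec:exact}
treats the first $k$ rounds and completes the proofs. Section \ref{sec:cube}
translates the results into coverings and packings of the hypercube.

\section{The vector game format\label{sec:vector}}

Since $k$ will grow with $q$, it is convenient to count the lies that an
element has left. An element is in {\em row} $r$ if it can take $r$ more lies
and survive. A {\em state} is a finitely supported vector $x=(x_r)_{r\geq0}$ of
nonnegative integers, $x_r$ being the number of elements in row $r$. We write
$x_{\geq r}=\sum_{i\geq r}x_i$. The game starts with $n$ elements in row $k$. A
{\em question} is a decomposition $x=a+b$ into two states, and Carole chooses
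between the states $\Y$ and $\N$ given by
\begin{equation}\label{eqn:next}
\Y_r=a_r+b_{r+1},\qquad \N_r=b_r+a_{r+1}.
\end{equation}
The letter $j$ always denotes the number of rounds remaining. Adding elements
can only help Paul in the pathological game, and removing elements can only
help him in the original game.

\begin{defn}
A state is {\em perfect}, with $j$ rounds remaining, if Paul has a strategy
that leaves exactly one survivor whatever Carole answers.
\end{defn}

Let $F^*_k(q)$ be the least $n$ for which Paul wins the pathological game, and
$F_k(q)$ the greatest $n$ for which he wins the original game. Put
$B(j,r)=\sum_{0\leq i\leq r}\binom ji$, which is $0$ for $r<0$, and
$$V=B(q,k),\qquad S=\frac{2^q}{V},\qquad \phi=\frac{1+\sqrt5}2,\qquad
\tau=\frac{3-\sqrt5}4=0.19098\ldots$$
Logarithms are natural. The main theorem of \cite{EPY05} is the following.

\begin{thm}[Ellis, Ponomarenko, Yan]\label{thm:EPY}
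For each fixed $k$ there are constants $q^*_k$ and $C^*_k$ such that
$S\leq F^*_k(q)\leq S+C^*_k$ whenever $q\geq q^*_k$.
\end{thm}

We remove the dependence on $k$ from both constants and find the best value of
the second.

\begin{thm}\label{thm:main}
There is an absolute constant $q_0$ such that, for all $q\geq q_0$ and all
$0\leq k\leq\tau q-\sqrt q\log q$,
$$\lceil S\rceil\ \leq\ F^*_k(q)\ \leq\ \lceil S\rceil+1
\qquad\mbox{and}\qquad
\lfloor S\rfloor-1\ \leq\ F_k(q)\ \leq\ \lfloor S\rfloor .$$
\end{thm}

Both values of $F^*_k(q)$ occur infinitely often (Example \ref{eg:sharp}). The
next theorem says which one occurs. Given $n$, let
$$A_t=\gcd\left\{\binom{q-t}{k-\ell}:0\leq\ell<t\right\},\qquad
\mathcal A_t=nB(q-t,k)+A_t\mathbb Z\qquad(1\leq t\leq k).$$
Put $V_0=V^*_0=nV$. Let $V^*_t$ be the greatest member of $\mathcal A_t$ that
is at most $V^*_{t-1}/2$, and let $V_t$ be the least member of $\mathcal A_t$
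that is at least $V_{t-1}/2$.

\begin{thm}\label{thm:exact}
Let $q$ and $k$ be as in Theorem \ref{thm:main}. With $n$ elements, Paul wins
the pathological game iff $V^*_k\geq2^{q-k}$, and he wins the original game iff
$V_k\leq2^{q-k}$.
\end{thm}

For fixed $k$, the criterion for the original game is due to Spencer
\cite{S92}. Both theorems break down soon after $k$ passes $\tau q$.

\begin{thm}\label{thm:converse}
For every $\bar f<1/2$ there is a constant $C$ such that, if $q\geq C$ and
$\tau q+C\sqrt q\leq k\leq\bar fq$, then
$$F^*_k(q)\ \geq\ S\left(1+\exp\Big(-\frac{Cq}{k-\tau q}\Big)\right).$$
\end{thm}

Here $S$ is exponentially large in $q$, and hence so is
$F^*_k(q)-S\geq Se^{-\sqrt q}$.

\section{The Berlekamp weight function and its translates\label{sec:weight}}

We identify a finitely supported real vector $z$ with $\sum_rz_ru^{-r}$, and
we discard positive powers of $u$. Then (\ref{eqn:next}) reads $\Y=a+ub$ and
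$\N=b+ua$. For $j,m\geq0$ define
$$W^j_m(z)=[u^{-m}]\,\frac{(1+u)^{j-3m}}{1-u}\,z .$$
This is $z_m$ plus an integer combination of the entries in higher rows. When
$3m\leq j$ it equals $\sum_rz_rB(j-3m,r-m)$. Thus $W^j_0$ is Berlekamp's {\em
weight}, and $W^j_m$ is the weight in the translated game that has $m$ fewer
lies and $3m$ fewer rounds \cite{B68}. Put
$$e^j_m=u^{-m}(1-u)(1-2u)(1+u)^{-(j-3m)-1}.$$

\begin{lem}\label{lem:weights}
(i) For $j\geq1$ we have $W^j_m(a+b)=W^{j-1}_m(a+ub)+W^{j-1}_m(b+ua)$. If
$3m<j$, the two terms on the right differ by
$\sum_r(a_r-b_r)\binom{j-1-3m}{r-m}$.\\
(ii) $W^j_{m'}(e^j_m)$ is $1$ if $m'=m$ and $0$ otherwise. Hence
$z=\sum_{m\leq h}W^j_m(z)e^j_m$ whenever $z$ vanishes above row $h$.
\end{lem}
\begin{proof}
For (i), the sum and difference of the two arguments are $(1+u)(a+b)$ and
$(1-u)(a-b)$. For (ii), let $i=m-m'$. Then
$W^j_{m'}(e^j_m)=[u^i](1-2u)(1+u)^{3i-1}$, and
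$\binom{3i-1}i=2\binom{3i-1}{i-1}$ for $i\geq1$.
\end{proof}

By (i), Carole can always choose a state of at most half, or of at least half,
the current weight. The final weight is the number of survivors. This gives the
{\em sphere bound}: Paul needs weight at least $2^j$ to win the pathological
game, and at most $2^j$ to win the original game. In particular
$F_k(q)\leq S\leq F^*_k(q)$.

The next lemma adapts Berlekamp's argument for his translation bound to the
pathological game.

\begin{lem}\label{lem:overlap}
If Paul wins the pathological game with $n$ elements, and $m\leq\min(k,q/3)$,
then
$$nV-2^q\ \geq\ \tfrac13\big(nB(q-3m,k-m)-2\cdot2^{q-3m}\big).$$
\end{lem}
\begin{proof}
Suppose the rows of three elements sum to at least $j$. Then Carole can keep
two of them alive. While all three survive, she charges at most one of them per
round. If one is eliminated, the rows of the other two sum to more than the
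number of rounds left, and she can keep both.

Fix a winning strategy for Paul. Each element survives on exactly $V$ of the
$2^q$ answer strings. So $nV-2^q$ is the sum over all strings of the {\em
excess}, the number of survivors minus one, and every excess is nonnegative.
Consider a string of $q-3m$ answers after which $M$ elements are in rows at
least $m$. Form $\lfloor M/3\rfloor$ disjoint triples of them. For each triple
choose a continuation on which two of its members survive. A continuation
chosen by $g\geq1$ triples has excess at least $2g-1\geq g$. The continuations
therefore have total excess at least $(M-2)/3$. The numbers $M$ sum to
$nB(q-3m,k-m)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $f=k/q$ and $\varrho=8f(1-f)^2$. The function $\log\varrho$ is strictly
concave in $f$ and vanishes at $\tau$ and $1/2$. So
$\log\varrho\geq c(f-\tau)$ on $[\tau,\bar f]$ for some $c>0$. Take
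$m=\lceil2/(c(f-\tau))\rceil$, so that $m=O(\sqrt q/C)+1$. Both $B(q,k)$ and
$B(q-3m,k-m)$ are asymptotic to $(1-f)/(1-2f)$ times their last term. Therefore
$$\frac{8^mB(q-3m,k-m)}{V}=(1+o(1))\,\varrho^m e^{-O(m^2/q)}\geq3$$
when $C$ is large. Since $n=F^*_k(q)\geq S$, Lemma \ref{lem:overlap} gives
$n\geq S(1+8^{-m}/3)$. Finally $m=O(q/(k-\tau q))$, with a constant depending
only on $\bar f$.
\end{proof}

\section{The Berlekamp states\label{sec:table}}

The states in this section form Berlekamp's infinite table \cite{B68}. We give
a self-contained derivation because we need formulas for their entries. Call an
element a {\em leader} if its row exceeds $j/3$, and write $J_r=j-3r$.

Let $w=(1+\sqrt{1+4v})/2$, so that $w^2=w+v$, and put $L(n,i)=[v^i]w^n$. These
are integers, $L(n,0)=1$, and the standard expansion of the Lucas polynomials
gives, for $n\geq1$,
\begin{equation}\label{eqn:lucas}
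L(n,i)=\frac ni\binom{n-i-1}{i-1}\geq0\quad(1\leq i<n),\qquad
\sum_{i<n}L(n,i)v^i=w^n+(1-w)^n .
\end{equation}

\begin{defn}
For an integer $\lambda\geq\lfloor j/3\rfloor$ put $\sigma=3\lambda-j$ and
$\rho_r=j-1-\lambda-2r$. The {\em Berlekamp state} with parameter $\lambda$ is
$y=a^*+b^*$, where
$$a^*_r=\sum_{0\leq i<\rho_r}L(J_r-2,i)+\mathbf 1_{r=\lambda},\qquad
b^*_r=\sum_{0\leq i<\rho_r}L(J_r-2,i)+L(J_r-1,\rho_r).$$
We let $h$ be the highest occupied row that is at most $j/3$, with $h=-1$ if
there is none.
\end{defn}

We have $\sigma\geq-2$ and $3\rho_r=2J_r-3-\sigma$. So $\rho_r\geq0$ forces
$J_r\geq1$, and either $\rho_r<J_r-1$ or $(J_r,\rho_r)$ is $(1,0)$ or $(2,1)$.
Hence every term in the definition is nonnegative.

If $\lambda=\lfloor j/3\rfloor$, the state is {\em leaderless}, with
$h=\lambda$ and $J_h\leq2$. Otherwise it has one leader, in row $\lambda$. In
that case either $\lambda\geq j$ and there is no other element, or
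$\rho_h\in\{0,1\}$ and $J_h\geq2$, with $J_h=2$ only for $\sigma=1$. Table
\ref{tab:top} lists all the cases with $J_h\leq2$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $J_h$ & $a^*$ & $b^*$\\ \hline
leaderless & $0$ & $1,1,7,29$ & $0,3,7,29$\\
leaderless & $1$ & $1,3,11,47$ & $1,3,11,47$\\
leaderless & $2$ & $2,4,18,76$ & $2,4,18,76$\\
$\sigma=1$ & $2$ & $0,4,18,76$ & $1,6,18,76$\\ \hline
\end{tabular}
\end{center}
\caption{The entries in rows $h,h-1,h-2,h-3$, as far as these rows
exist.\label{tab:top}}
\end{table}

\begin{lem}\label{lem:table}
A Berlekamp state satisfies $W^j_m(y)=2^{j-3m}$ for $0\leq m\leq j/3$. If
$j\geq1$, both answers to the question $(a^*,b^*)$ lead to Berlekamp states.
\end{lem}
\begin{proof}
Put $\theta=v^2/w^3$. From $w^2=w+v$ we get $w(1+\theta)=1+v$ and
$$\frac{(1-\theta)w^J}{1-v}=w^{J-1}+\frac{2vw^{J-2}}{1-v}.$$
Set aside the element counted by $\mathbf 1_{r=\lambda}$, and let $J=J_m$,
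$\rho=\rho_m$. In row $m+i$ we then have
$$y_{m+i}=[v^\rho]\,\theta^i\,\frac{(1-\theta)w^J}{1-v},\qquad
b^*_{m+i}-a^*_{m+i}=[v^\rho]\,\theta^iw^{J-1}.$$
Since $(1-\theta)\sum_iB(J,i)\theta^i=(1+\theta)^J$, these elements contribute
$[v^\rho](1+v)^J/(1-v)=B(J,\rho)$ to $W^j_m$. The element set aside contributes
$B(J,\lambda-m)=B(J,J-1-\rho)$, and the total is $2^J$. In the same way, for
$J\geq1$,
$$\sum_r(b^*_r-a^*_r)\binom{J-1}{r-m}
=[v^\rho](1+v)^{J-1}-\binom{J-1}{J-1-\rho}=0 .$$
By Lemma \ref{lem:weights}(i), each successor has $W^{j-1}_m=2^{j-1-3m}$ for
$m\leq(j-1)/3$. It has at most one leader, because $y$ has at most one element
in rows at least $j/3$. These equations are triangular, so together with the
position or absence of the leader they determine the state.
\end{proof}

\begin{lem}\label{lem:size}
There are absolute constants $C,c>0$ such that $y_r\leq C\phi^{j-3r}$ for
$r\leq j/3$. If $\lambda\leq0.48j+1$ and $r\leq j/5+1$, or if $y$ is leaderless
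and $r\leq j/4$, then
$$y_r=(1+O(e^{-cj}))\,2\phi^{j-3r-2},\qquad
y_{\geq r}=(1+O(e^{-cj}))\,\phi^{j-3r}.$$
\end{lem}
\begin{proof}
The first bound follows from (\ref{eqn:lucas}) at $v=1$, where $w=\phi$. At
$v=1$ we also have $d\log w/d\log v=1/(\phi\sqrt5)<0.28$. Applying
(\ref{eqn:lucas}) with $v$ slightly larger than $1$ therefore shows that the
terms with $i\geq0.29n$ sum to $O(e^{-cn}\phi^n)$. For large $j$ we have
$\rho_r\geq0.29J_r$ and $J_r\geq j/10$ in all rows up to $0.202j$ in the first
case, and up to $0.3j$ in the second. This gives the formula for $y_r$ in those
rows. Summing it, with $2\phi^{-2}=1-\phi^{-3}$, and using the first bound for
the higher rows gives the formula for $y_{\geq r}$.
\end{proof}

\section{Perfect play from a dominated state\label{sec:dominated}}

For a real vector $\zeta$ let $\delta^j_s(\zeta)=\sum_{r\geq s}\zeta_rB(j,r)$.
Let $K_j$ be the cone of vectors with $\delta^j_s\geq0$ for all $s$ and
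$\delta^j_0=0$. For a state $x$ with at most one leader, the {\em associated}
Berlekamp state $y$ is the one with its leader in the same row, or the
leaderless one if $x$ has no leader.

\begin{defn}
The state $x$ is {\em dominated} if it has at most one leader and $y-x\in K_j$.
\end{defn}

Thus $x$ has weight $2^j$, and it arises from $y$ by moving weight to lower
rows.

\begin{thm}\label{thm:dominated}
Every dominated state is perfect.
\end{thm}

If elements were divisible, Paul could preserve domination by imitating the
question $(a^*,b^*)$. To absorb the rounding errors we pass to a larger class
of states, in which errors are measured by the translated weights.

\begin{defn}\label{def:near}
Let $x$ have at most one leader, and put $z=y-x$. We call $x$ {\em nearly
dominated} if there is $\zeta\in K_j$ such that $z$ and $\zeta$ vanish above
row $h$, the numbers $\eps_m=W^j_m(z-\zeta)$ satisfy $|\eps_m|<1$ for
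$0\leq m\leq h$, and the following hold when $y$ is leaderless:
\begin{enumerate}
\item[(T0)] if $J_h=0$, then $\eps_h>-1/2$;
\item[(T1)] if $J_h=1$ and $z_h=2$, then $\eps_h<1/2$.
\end{enumerate}
\end{defn}

A dominated state is nearly dominated, with $\zeta=z$. Indeed, the highest
nonzero entry of $z$ is positive, so it lies in a row at most $h$. A nearly
dominated state has weight $2^j$, since $W^j_0(z)=\eps_0$ is an integer. For
$j=0$ it therefore consists of one element. So Theorem \ref{thm:dominated}
follows by induction from the next lemma.

\begin{lem}\label{lem:step}
In a nearly dominated state with $j\geq1$, Paul has a question for which both
successors are nearly dominated.
\end{lem}
\begin{proof}
If $h=-1$ then $x=y$ and Lemma \ref{lem:table} applies, so let $h\geq0$. We
construct decompositions $z=\alpha+\beta$ into integer vectors and
$\zeta=\hat\alpha+\hat\beta$ into real vectors, all vanishing above row $h$,
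with $\alpha\leq a^*$ and $\beta\leq b^*$. Paul asks $(a^*-\alpha,b^*-\beta)$.
Write
$$z^\Y=\alpha+u\beta,\qquad \zeta^\Y=\hat\alpha+u\hat\beta,\qquad
\eps^\Y_m=W^{j-1}_m(z^\Y-\zeta^\Y).$$
Here and below, each definition has a counterpart in which $\Y,\alpha,a^*$ are
exchanged with $\N,\beta,b^*$. By Lemma \ref{lem:weights},
$\eps^\Y_m+\eps^\N_m=\eps_m$.

\medskip\noindent{\bf Step 1: keeping $\zeta$ in the cone.}
Let $\omega_r=B(j-1,r)$. For $0\leq s<h$ define $\mu_s,\nu_s$ by
$$\omega_{s+1}=\mu_s\omega_s+\nu_s\omega_{s-1},\qquad
\omega_s=\mu_s\omega_{s-1}+\nu_s\omega_s .$$
Then $\mu_s+\nu_s=B(j,s+1)/B(j,s)$ and $\mu_s-\nu_s=(j-1-s)/(s+1)\geq2$. Also
$$\nu_s=\frac{\omega_s^2-\omega_{s+1}\omega_{s-1}}{\omega_s^2-\omega_{s-1}^2}
\geq0,$$
because partial sums of a log-concave sequence are log-concave.

Put $d_s=\delta^j_s(\zeta)/B(j,s)\geq0$. We will split $d_s=d^\Y_s+d^\N_s$ into
nonnegative parts and set
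$$\hat\alpha_s=d^\Y_s-\kappa^\Y_s,\qquad\mbox{where}\quad
\kappa^\Y_s=\mu_sd^\Y_{s+1}+\nu_sd^\N_{s+1}\geq0,\quad \kappa^\Y_h=0.$$
Then $\hat\alpha+\hat\beta=\zeta$. Downward induction on $s$ gives
$\sum_{r\geq s}(\hat\alpha_r\omega_r+\hat\beta_r\omega_{r-1})
=d^\Y_s\omega_s+d^\N_s\omega_{s-1}$, and hence
\begin{equation}\label{eqn:cone}
\delta^{j-1}_s(\zeta^\Y)=d^\Y_s\omega_s+\kappa^\N_s\omega_{s-1}\geq0 .
\end{equation}
This vanishes at $s=0$, because $d_0=0$. So $\zeta^\Y,\zeta^\N\in K_{j-1}$,
however the $d_s$ are split.

\medskip\noindent{\bf Step 2: propagation of errors.}
Expand $z^\Y-\zeta^\Y$ and $z^\N-\zeta^\N$ by Lemma \ref{lem:weights}(ii) and
solve for $\alpha-\hat\alpha$. The result is
$$\alpha-\hat\alpha
=\sum_{m\leq h}(\eps^\Y_m-u\eps^\N_m)\,u^{-m}(1-2u)(1+u)^{-J_m-1}.$$
The coefficient of $u^i$ in $(1-2u)(1+u)^{-J-1}$ is $(-1)^iR_J(i)$, where
$R_J(0)=1$ and $R_J(i)=\binom{J+i}i+2\binom{J+i-1}{i-1}$. Therefore
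$\alpha_s-\hat\alpha_s=\eps^\Y_s+E^\Y_s$, where
\begin{equation}\label{eqn:E}
E^\Y_s=\sum_{i=1}^{h-s}(-1)^i\Big(R_{J_{s+i}}(i)\,\eps^\Y_{s+i}
+R_{J_{s+i}}(i-1)\,\eps^\N_{s+i}\Big)
\end{equation}
depends only on the choices in rows above $s$. With
$p^\Y=\alpha_s+\kappa^\Y_s-E^\Y_s$ we have
$$\eps^\Y_s=p^\Y-d^\Y_s,\qquad p^\Y+p^\N=d_s+\eps_s .$$

\medskip\noindent{\bf Step 3: choosing the rows.}
We treat $s=h,h-1,\ldots,0$ in turn. In each row we arrange that
\begin{equation}\label{eqn:window}
p^\Y,\ p^\N\ >\ \max(\eps_s,0)-1 .
\end{equation}
In row $h$ we have $\zeta_h=d_h\geq0$ and $z_h=d_h+\eps_h$, so
$0\leq z_h\leq y_h$. Choose $\alpha_h,\beta_h\geq0$ as nearly equal as the
bounds $a^*_h,b^*_h$ allow. Then (\ref{eqn:window}) holds, as $p^\Y=\alpha_h$.

For $s<h$ we prove in Step 4 that
\begin{equation}\label{eqn:room}
E^\Y_s\leq a^*_s,\qquad E^\N_s\leq b^*_s .
\end{equation}
Condition (\ref{eqn:window}) confines $\alpha_s$ to an open interval of length
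$d_s+2-|\eps_s|>1$, which contains an integer. The permitted values of
$\alpha_s$ are the integers of $[z_s-b^*_s,\,a^*_s]$, and this interval is
nonempty because $x_s\geq0$. By (\ref{eqn:room}), $p^\Y\geq0$ at its right end
and $p^\N\geq0$ at its left end. So some permitted $\alpha_s$ satisfies
(\ref{eqn:window}), and we choose it.

Next choose $d^\Y_s\in[0,d_s]$ to minimize $|\eps^\Y_s-\eps^\N_s|$. Either both
errors equal $\eps_s/2$, or the side with the smaller error receives no part of
$d_s$. For instance,
\begin{equation}\label{eqn:lopsided}
\eps^\Y_s<\eps^\N_s\quad\mbox{implies}\quad d^\Y_s=0 .
\end{equation}
In that case $\eps^\Y_s=p^\Y$, and (\ref{eqn:window}) gives
$-1<\eps^\Y_s<\eps^\N_s<1$. So both errors always lie in $(-1,1)$.

We make one exception. If there is a leader and $\rho_h=0$, then $a^*_h=0$, and
in row $h$ we take $d^\Y_h=0$. This gives $\alpha_h=\hat\alpha_h=0$,
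$\eps^\Y_h=0$ and $\eps^\N_h=\eps_h$.

When $J_h\leq2$, Table \ref{tab:top} shows that row $h$ has one of three
outcomes.
\begin{enumerate}
\item[(a)] $\eps_h\leq0$. Then $\eps^\Y_h,\eps^\N_h\leq0$, and both equal
$\eps_h/2$ if $y$ is leaderless.
\item[(b)] $\eps_h>0$ and $z_h=1$. Then $\eps^\Y_h,\eps^\N_h$ are $\eps_h$ and
$0$ in some order, and $\eps_h=1-d_h$.
\item[(c)] $\eps_h>0$ and $z_h\geq2$. Then $y$ is leaderless, $J_h\geq1$, and
$\eps^\Y_h=\eps^\N_h=\eps_h/2$.
\end{enumerate}

\medskip\noindent{\bf Step 4: proof of (\ref{eqn:room}).}
Put $I=h-s$, $J=J_s\geq3I$ and $\rho=\rho_s$. Then $\rho\geq2I-1$, and
$\rho\in\{2I,2I+1\}$ if there is a leader. Also $b^*_s\geq a^*_s$, so one
argument will serve for both sides except where we say otherwise.

The numbers $R_J(i)$ are nondecreasing in $i$, and in each higher row the three
numbers $\eps^\Y,\eps^\N,\eps^\Y+\eps^\N$ lie in $(-1,1)$. Hence the $i$th term
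of (\ref{eqn:E}) is at most
$$T_i=R_{J-3i}(i)=\frac Ji\binom{J-2i-1}{i-1}.$$
Write $L_i=L(J-2,i)$, so that $a^*_s=\sum_{i<\rho}L_i$. For the indices that we
use, (\ref{eqn:lucas}) gives
$$L_0+L_1-T_1=-1,\qquad L_2-T_2=5-J,\qquad L_3-T_3=2J-14 .$$
For $4\leq i\leq I$ it gives $L_i\geq T_i$, because
$$\binom{J-i-3}{i-1}\geq\binom{J-2i}{i-1}
=\Big(1+\frac{i-1}{J-3i+1}\Big)\binom{J-2i-1}{i-1}
\geq\frac J{J-2}\binom{J-2i-1}{i-1}.$$

{\em Case $I\geq3$, $J\geq10$.} Here $\rho>I$, so
$a^*_s-\sum_{i\leq I}T_i\geq J-10\geq0$.

{\em Case $I=3$, $J=9$.} Here $y$ is leaderless and $J_h=0$. The third term of
(\ref{eqn:E}) is $-3\eps_h$, which is less than $3/2$ by (T0). The other two
total at most $9+18$, and $a^*_s=29$.

{\em Case $I=2$, $J\geq9$.} There is a leader, so $\rho\geq4$. Since
$L_3\geq J-2$, we get $a^*_s-T_1-T_2\geq L_3+4-J>0$.

{\em Case $I=2$, $J\leq8$.} Let $g=J_h$. For $g=0,1,2$ we have
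$a^*_s=7,11,18$, $R_g(2)=3,7,12$ and $R_g(1)=3,4,5$. Write $E^\Y_s=P_1+P_2$,
where
$$P_1=-(g+6)\eps^\Y_{h-1}-\eps^\N_{h-1}\leq g+6,\qquad
P_2=R_g(2)\eps^\Y_h+R_g(1)\eps^\N_h .$$
In outcome (a), $P_2\leq0$. In outcome (c), $P_2<11/4$ for $g=1$ by (T1), and
$P_2<17/2$ for $g=2$. These bounds suffice.

In outcome (b), $P_2\leq R_g(2)(1-d_h)$. If $\eps^\Y_{h-1}\geq\eps^\N_{h-1}$,
then $P_1\leq(g+7)/2$, so $E^\Y_s\leq6.5,\ 11,\ 16.5$ respectively. Otherwise
$d^\Y_{h-1}=0$ by (\ref{eqn:lopsided}), and
\begin{align*}
W^{j-1}_{h-1}(\zeta^\Y)&=\zeta^\Y_{h-1}+(g+3)\zeta^\Y_h\\
&=(g+3-\mu_{h-1})d^\Y_h+(1-\nu_{h-1})d^\N_h\ \leq\ (g+1)d_h .
\end{align*}
This quantity is nonnegative by (\ref{eqn:cone}), since
$\omega_h-\omega_{h-1}=\frac{2h+g}h\binom{j-1}{h-1}$ gives
$\omega_h\leq(g+3)\omega_{h-1}$. So the integer $W^{j-1}_{h-1}(z^\Y)$ exceeds
$-1$ and is therefore nonnegative. It follows that
$\eps^\Y_{h-1}\geq-(g+1)d_h$. As $P_1=-(g+5)\eps^\Y_{h-1}-\eps_{h-1}$, we
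obtain
$$E^\Y_s\leq1+(g+5)\min\{1,(g+1)d_h\}+R_g(2)(1-d_h).$$
The right side is largest at $d_h=1/(g+1)$, where it equals $6,\ 10.5,\ 16$
respectively.

{\em Case $I=1$, with a leader.} Here $T_1=J$. If $\rho=3$, then $J\geq7$ and
$a^*_s=J-1+L_2\geq J$. If $\rho=2$, then $J\geq5$ and
$b^*_s=J-1+L(J-1,2)\geq J$. On the other side, the exception in Step 3 gives
$\eps^\Y_h=0$, so $E^\Y_s\leq1\leq a^*_s$.

{\em Case $I=1$, leaderless.} In outcomes (b) and (c), $E^\Y_s\leq0$. In
outcome (a), $E^\Y_s=(J_h+4)|\eps_h|/2$. For $J_h=0,1,2$ this is at most
$1,\ 2.5,\ 3$, using (T0) for the first, while $a^*_s=1,3,4$.

\medskip\noindent{\bf Step 5: the successors.}
Let $x'$ be a successor of $x$, and let $y',z',\zeta'$ correspond to the same
answer. Then $z'=y'-x'$, $\zeta'\in K_{j-1}$, and all errors lie in $(-1,1)$.

Suppose first that $J_h\geq1$. Then $y'$ is associated with $x'$. Its top row,
in the sense of $h$, is at least $h$, except after the answer $\Y$ when there
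is a leader and $\rho_h=0$. There the top row is $h-1$, and $z'_h=\zeta'_h=0$
by the exception in Step 3. It remains to check (T0) and (T1).

A leaderless successor with $3\mid j-1$ has two possible parents. If the parent
is leaderless with $J_h=1$, then (T0) follows from (a)--(c). If the parent has
$\sigma=2$, then the new top row is $h+1$ and its error is $0$. A leaderless
successor with $j-1\equiv1\pmod 3$ also has two possible parents. If the parent
has $\sigma=1$, then $z'_h\leq1$. If it is leaderless with $J_h=2$, then
$z'_h=2$ forces $z_h\geq3$, and the error has been halved. So (T1) holds.

Now suppose $J_h=0$. Then $e=e^{j-1}_h$ has entries $1,-3,2$ in rows
$h,h-1,h-2$, and $W^{j-1}_m(e)=0$ for $m<h$. Hence the Berlekamp state
associated with $x'$ is $y'-z'_he$, and its top row is $h-1$. Replace $z'$ by
$z'-z'_he$ and $\zeta'$ by $\zeta'-\zeta'_he$. Both now vanish above row $h-1$,
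and the errors in rows below $h$ are unchanged. Since $W^{j-1}_0(e)=0$, we have
$\delta^{j-1}_{h-1}(e)=-2\omega_{h-2}\leq0$, and $\delta^{j-1}_s(e)=0$ for
smaller $s$. As $\zeta'_h\geq0$, the new $\zeta'$ lies in $K_{j-1}$. Conditions
(T0) and (T1) do not apply, because $j-1\equiv2\pmod3$.
\end{proof}

\section{Reaching a dominated state\label{sec:reach}}

In this section and the next, $q$ is large, $\Delta=\sqrt q\log q$,
$1\leq k\leq\tau q-\Delta$ and $f=k/q$. A quantity is {\em negligible} if it is
$O(q^{-A})$ for every fixed $A$, uniformly in all other parameters, and {\em
huge} if its reciprocal is negligible. We write $t=q-j$ for the number of
rounds played and $\ell=k-r$ for the number of lies of an element in row $r$.
Define the following functions of $(t,r)$:
$$\bar x=S\,2^{-t}\binom t\ell,\qquad
\Phi=\phi^{j-3r}=2^j\tau^r(1-\tau)^{j-r},\qquad X=\ell-\tau t .$$
Thus $\bar x$ is the state that exact halving would produce from $S$ elements.
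The functions $\bar x$, $\bar x_{\geq r}$ and $\Phi$ satisfy the {\em averaging
rule}
\begin{equation}\label{eqn:avg}
U(t+1,r)=\tfrac12\big(U(t,r)+U(t,r+1)\big).
\end{equation}
The hypothesis on $k$ gives $X\leq\tau j-\Delta-r$. Let
$D(p)=p\log\frac p\tau+(1-p)\log\frac{1-p}{1-\tau}$, and recall that
$2(p-\tau)^2\leq D(p)\leq7(p-\tau)^2$.

\begin{lem}\label{lem:est}
We have $S2^{-k}\geq2^{q/10}$. Moreover, if $t\geq k$ and
$j\geq\lfloor\Delta\rfloor$, then:\\
(i) $\bar x$ is huge in every row $r\leq fj$;\\
(ii) $\bar x\binom jr\geq2^jq^{-O(1)}$ in the row $r=r^*:=\lfloor fj\rfloor$;\\
(iii) $\bar x_{\geq r}/\Phi$ is negligible for $r\geq0.195j$;\\
(iv) $\bar x/\Phi\geq\exp\big(2\log^2q-tD(\ell/t)\big)/(q+1)$ for $r\leq k$.
\end{lem}
\begin{proof}
Let $H$ be the binary entropy. We use
$2^{tH(\ell/t)}/(t+1)\leq\binom t\ell$ and $V\leq2^{qH(f)}$. The first
assertion holds because $1-H(\tau)-\tau>0.1$.

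For (i), the function $q(1-H(f))-t+tH(\ell/t)-j/10$ of $(t,\ell)$ is concave.
It is nonnegative at $(0,0)$, $(k,k)$ and $(q,k)$, and hence on their convex
hull. So $\bar x\geq2^{j/10}/(q+1)$.

For (ii), $2^{-j}\bar x\binom jr\geq
\Pr[\mathrm{Bin}(t,f)=\ell]\Pr[\mathrm{Bin}(j,f)=r]$. Both values are within
$1$ of the respective means, and $f\geq1/q$, so both probabilities are at least
$q^{-O(1)}$.

For (iii), the bounds $B(t,\ell)f^\ell(1-f)^{t-\ell}\leq1$ and
$Vf^k(1-f)^{q-k}\geq1/(q+1)$ give
$\bar x_{\geq r}\leq(q+1)2^jf^r(1-f)^{j-r}$. The derivative of
$\log(p^r(1-p)^{j-r})$ is at least $0.004j$ for $p\leq\tau$, and
$j(\tau-f)\geq\frac12\log^2q$.

For (iv), write
$\bar x/\Phi=\binom t\ell\tau^\ell(1-\tau)^{t-\ell}\big/
\big(V\tau^k(1-\tau)^{q-k}\big)$. The denominator is at most $e^{-qD(f)}$, and
$qD(f)\geq2\log^2q$.
\end{proof}

\begin{thm}\label{thm:reach}
Suppose that after $k$ rounds the state $x$ has weight exactly $2^{q-k}$, and
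$|x_r-\bar x|\leq q^{-4}\bar x$ in every row. Then $x$ is perfect.
\end{thm}

Halving alone would lead to a dominated state late in the game, as long as no
element pulled far ahead. The difficulty is that Carole can create a heavy
leader early, while the lowest rows are still thinner than those of the
Berlekamp state. Paul answers this by letting small groups of low elements
travel with the leader.

\begin{proof}
Paul plays the strategy below until the {\em stopping time}, which is the first
moment at which $j=\lfloor\Delta\rfloor$ or there is a leader in a row at least
$0.48j$. We show that the state is then dominated, so that Theorem
\ref{thm:dominated} applies. Up to and including the stopping time we have
$\lambda\leq0.48j+1$, so Lemma \ref{lem:size} is available. Call row $r$ {\em
high} if $r\geq j/5$, and {\em low} otherwise.

\medskip\noindent{\bf The strategy.}
Paul keeps the weight equal to $2^j$. He keeps at most one leader, and he
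maintains
\begin{equation}\label{eqn:high}
x_{\geq r}\leq y_{\geq r}\qquad\mbox{for every high row }r,
\end{equation}
where $y$ is the associated Berlekamp state. His question is formed by three
rules.

{\em Rule 1.} By (\ref{eqn:high}), he can match the elements in high rows to
distinct elements of $y$ in the same or higher rows. Each takes the side that
its partner has in $(a^*,b^*)$.

{\em Rule 2.} An element in a low row is {\em free} unless it belongs to a
group. Suppose there is a leader. For each row with $X\geq0$ and each
$1\leq i\leq q$, Paul forms a {\em group} with label $i$ out of
$\lceil q^2\phi^{-i}\Phi\rceil$ free elements of that row, provided this number
is at most $q^{-6}\bar x$. All groups take the side of the leader. A group is
released at the end of a round if $\sigma$ has increased by $i$ since it was
formed, or if there is no longer a leader, or if $X<0$ in its row.

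{\em Rule 3.} He halves the remaining free elements of each row as evenly as
possible. Then he moves free elements across, in rows at most $r^*$, to give
the two successors equal weight. He moves at most $q^{-5}\bar x$ elements in
each row.

We check by induction on $t$ that these rules can be carried out and that
(\ref{eqn:high}) persists. Each estimate below uses only the earlier rounds.

\medskip\noindent{\bf The size of the groups.}
Groups occupy only rows with $X\geq0$, and such rows satisfy $r\leq fj$ and
$r\leq\tau j-\Delta$. When $\sigma$ increases by any amount, the value of
$j-3r$ for a group decreases by the same amount. So a group always has at most
$q^2\Phi+1$ members, with $\Phi$ evaluated at its current position. A group
whose $\sigma$ has increased by its label is released with at least $q^2\Phi$
members. There are at most $q^3$ groups, so each row contains at most $q^6\Phi$
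group members.

\medskip\noindent{\bf A lower bound for the free elements.}
Let $x^{\rm free}_r$ count the free elements at the start of a round. For
$r\leq0.195j$ we claim that
\begin{equation}\label{eqn:lower}
x^{\rm free}_r\ \geq\ (1-q^{-3})\bar x-q .
\end{equation}
Moreover, if a group of size $M$ was released at time $t_2\leq t$ in a row
$r_2\leq0.195(q-t_2)$, then
\begin{equation}\label{eqn:bonus}
x^{\rm free}_r\ \geq\ \tfrac12M\,2^{-(t-t_2)}\binom{t-t_2}{r_2-r}-q .
\end{equation}
Indeed, within the low rows the free counts obey (\ref{eqn:avg}), apart from
gains and a loss of at most $3q^{-5}\bar x+1$ per row and round. By linearity
the accumulated loss is at most $3q^{-4}\bar x+q$. The initial state and the
released groups contribute along all lattice paths that stay in low rows.

It remains to see that these are almost all the paths. Take a uniformly random
path between two points that both satisfy $r\leq0.195j$, such as the starting
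point $(0,k)$ and the present point. To be high $i$ rounds before its end, the
path must exceed its mean by $0.005(j+i)$. By Hoeffding's inequality for
sampling without replacement \cite{H63}, this has probability at most
$\exp(-2(0.005)^2(j+i)^2/i)$, which is negligible. This proves
(\ref{eqn:lower}) and (\ref{eqn:bonus}).

By Lemma \ref{lem:est}(i) and (\ref{eqn:lower}), the rows $r\leq fj$ have
enough free elements for Rules 2 and 3.

\medskip\noindent{\bf Exact balance.}
Before the correction in Rule 3, the weights of the two successors differ by at
most the total weight of the high rows, the groups, and one element per low
row. We have $B(j,r)\leq q\binom jr$ for $r\leq j/2$, and
$\Phi\binom jr=2^j\Pr[\mathrm{Bin}(j,\tau)=r]$. The groups lie in rows
$r\leq\tau j-\Delta$. By (\ref{eqn:high}), Lemma \ref{lem:size} and Hoeffding's
inequality, the difference is a negligible fraction of $2^j$. It is even,
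because the two weights sum to $2^j$.

Moving one element of row $r$ changes the difference by $2\binom{j-1}r$. Paul
reduces it greedily, using rows $r^*,r^*-1,\ldots,0$ in turn, and it ends at
$0$. By Lemma \ref{lem:est}(ii) he moves a negligible fraction of $\bar x$ in
row $r^*$. In each lower row he moves at most $q$ elements. So Rule 3 can be
carried out.

\medskip\noindent{\bf An upper bound.}
Since $5\tau<1$, we can fix a constant $\xi<1$ with
$(1-\tau)\xi+\tau\xi^{-4}\leq1$. Put $\eta=\sqrt{(\log q)/q}$ and
$$\Psi=\xi^{\,j-5r+1/2}\,\Phi,\qquad G=q^6e^{\eta X+\eta^2t}\,\Phi+1 .$$
Both satisfy (\ref{eqn:avg}) with $\geq$ in place of equality. For $\Psi$ this
is the choice of $\xi$. For $G$ it follows from
$(1-\tau)e^{\eta\tau}+\tau e^{-\eta(1-\tau)}\leq e^{\eta^2}$. Also $G/\Phi$ is
negligible when $X\leq-\Delta/10$ and $r\leq j/5+1$. We prove (\ref{eqn:high})
together with
\begin{equation}\label{eqn:upper}
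x_{\geq r}\ \leq\ (1+tq^{-4})\,\bar x_{\geq r}+\Psi+tG
\qquad\mbox{for }5r\leq j+4 .
\end{equation}
At $t=k$ we have $k\leq j/4$, so there is no leader. Then (\ref{eqn:upper})
holds by hypothesis, and (\ref{eqn:high}) follows from Lemmas
\ref{lem:est}(iii) and \ref{lem:size}.

Now play one round. For rows that were high, Rule 1 preserves (\ref{eqn:high})
with respect to the successor $y'$ of $y$. The state $y'$ is associated with
the new state unless $y'$ has just acquired a leader and the new state has not.
In that case we subtract the vector $e$ of Step 5 from $y'$. This lowers a
cumulative count only in the empty row of the leader, so (\ref{eqn:high}) still
holds. In these rows, (\ref{eqn:upper}) follows from (\ref{eqn:high}) and Lemma
\ref{lem:size}, since now $\Psi\geq\xi^{-1/2}\Phi$.

For a row $r$ that was low, the new value of $x_{\geq r}$ is at most
$$\tfrac12(x_{\geq r}+x_{\geq r+1})+\tfrac12G+q^{-5}\bar x ,$$
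with all terms evaluated before the round. This gives (\ref{eqn:upper}) by
induction. If the row has just become high, then $r=j/5$ and $X\leq-\Delta$. By
(\ref{eqn:upper}) and Lemma \ref{lem:est}(iii),
$x_{\geq r}\leq(\xi^{1/2}+o(1))\Phi<y_{\geq r}$. This completes the induction.

\medskip\noindent{\bf The lowest rows at the stopping time.}
Let $t'$ be the stopping time and $j'=q-t'$. We claim that
\begin{equation}\label{eqn:supply}
x_r\geq y_r\qquad\mbox{at time $t'$, in every row with }X\geq-\Delta/10 .
\end{equation}
If $j'=\lfloor\Delta\rfloor$, there is no such row. Otherwise there is a leader
in a row at least $0.48j'$. Then $j'\leq k/0.48\leq0.398q$, and
$\sigma\geq0.44j'$. All the rows in question satisfy $r\leq\tau j'$.

If $-\Delta/10\leq X<1$, then $t'D(\ell/t')\leq7X^2/t'\leq0.12\log^2q$. So
$\bar x/\Phi$ is huge by Lemma \ref{lem:est}(iv), and (\ref{eqn:lower}) gives
the claim.

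Now take a row $r'$ with $X\geq1$. Let $t_0$ be the last time at which the
leader became a leader, so that $\sigma(t_0)=1$. The value of $\sigma$ rises by
at most $1$ per round. Let $t_2$ be the first time after $t_0$ at which
$\sigma=\lceil0.44j'\rceil$. Put $r_2=r'+\lfloor\tau(t'-t_2)\rfloor$. Then
$$1\leq X(t_2,r_2)<X(t',r')+1\leq\tau j'.$$
For $t_0\leq t\leq t_2$, let $r(t)=r_2+\lambda(t)-\lambda(t_2)$ and
$X(t)=X(t,r(t))$. Thus $r(t)$ is the row of an element that travels with the
leader and arrives at $(t_2,r_2)$. Let $t_1\geq t_0$ be least such that
$X(t)\geq0$ throughout $[t_1,t_2]$. Since $X(t)$ changes by less than $1$ per
round, $t_1<t_2$. Put $i=\sigma(t_2)-\sigma(t_1)\geq1$.

We show that the group with label $i$ was formed at $(t_1,r(t_1))$. By Lemma
\ref{lem:est}(i), it suffices that $\phi^i\bar x/\Phi$ be huge at that point.
If $t_1>t_0$, then $0\leq X(t_1)<1$, and this follows from Lemma
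\ref{lem:est}(iv).

Suppose $t_1=t_0$, so that $i=\lceil0.44j'\rceil-1$. If the leader took $g$
lies between $t_0$ and $t_2$, then $t_2-t_0=i+3g$. Hence
$$X(t_0)=X(t_2)+\tau(i+3g)-g\ \leq\ \tau j'+\tau i\ \leq\ 0.276j'.$$
Also $q-t_0<3k$, so $t_0\geq0.427q$ and $X(t_0)/t_0\leq0.26$. We have
$D(\tau+0.26)<0.175$, so by convexity $D(\tau+p)\leq0.7p$ for
$0\leq p\leq0.26$. Therefore the term $tD(\ell/t)$ in Lemma \ref{lem:est}(iv)
is at most $0.7\cdot0.276j'<0.2j'$. On the other hand $i\log\phi>0.21j'$. So
$\phi^i\bar x/\Phi$ is huge in this case too.

By the choice of $t_1$ and $t_2$, this group is released exactly at
$(t_2,r_2)$, with at least $q^2\Phi(t_2,r_2)$ members. With $T=t'-t_2$,
inequality (\ref{eqn:bonus}) gives
$$x_{r'}\ \geq\ \tfrac12q^2\,\Phi(t',r')\,
\Pr\big[\mathrm{Bin}(T,\tau)=\lfloor\tau T\rfloor\big]-q\ \geq\ y_{r'},$$
because the probability is $\Omega(1/q)$. This proves (\ref{eqn:supply}).

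\medskip\noindent{\bf Domination.}
We remain at the stopping time. Let $\Gamma_r=\bar x/(2\phi^{-2}\Phi)$. In rows
with $X<-\Delta/10$ we have
$$\Gamma_{r+1}=\frac{1-\tau}\tau\cdot\frac\ell{t-\ell+1}\,\Gamma_r
\ \leq\ (1-q^{-1/2})\,\Gamma_r .$$
Let $r_0$ be the lowest row with $X<-\Delta/10$ and $\Gamma_r<1+1/q$.

For $r<r_0$ we have $x_r\geq y_r$. Either (\ref{eqn:supply}) applies, or
$\Gamma_r\geq1+1/q$. In the second case $r<0.195j$ by Lemma \ref{lem:est}(iii),
and we use (\ref{eqn:lower}) and Lemma \ref{lem:size}.

For $r>r_0$ we have $x_{\geq r}\leq y_{\geq r}$. In high rows this is
(\ref{eqn:high}). In low rows we use (\ref{eqn:upper}), where $tG/\Phi$ is
negligible, and Lemma \ref{lem:size}. If $r\leq0.195j$, then $\Psi/\Phi$ is
negligible, and summing the bound on $\Gamma$ gives
$\bar x_{\geq r}\leq(1-\frac12q^{-1/2})\Phi$. If $r>0.195j$, then
$\bar x_{\geq r}/\Phi$ is negligible and $\Psi\leq\xi^{1/2}\Phi$.

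Since $B(j,r)$ is nondecreasing in $r$, summation by parts now gives
$\delta^j_s(y-x)\geq0$ for $s>r_0$. Since $x$ and $y$ have equal weight, for
$s\leq r_0$ we have $\delta^j_s(y-x)=\sum_{r<s}(x_r-y_r)B(j,r)\geq0$. So $x$ is
dominated.
\end{proof}

\section{Exact result for the $k$-lie game\label{sec:exact}}

During the first $k$ rounds no element is eliminated, and exact balance may be
impossible for reasons of divisibility. We follow Spencer's analysis
\cite{S92}, with bounds that are uniform in $k$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
The case $k=0$ is binary search, so let $k\geq1$. After $t\leq k$ rounds, an
element has $\ell\leq t$ lies and weight
$B(q-t,k)-\sum_{i<\ell}\binom{q-t}{k-i}$. So the weight of the state lies in
$\mathcal A_t$. By always choosing the lighter successor, Carole keeps the
weight at most $V^*_t$. By always choosing the heavier one, she keeps it at
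least $V_t$. The sphere bound now shows that both conditions in Theorem
\ref{thm:exact} are necessary.

Put $\mathcal A_0=\{nV\}$. Pascal's rule gives $A_t\mid A_{t-1}$ for $t\geq2$,
and $B(q-t+1,k)\equiv2B(q-t,k)\pmod{A_t}$. Hence every $U\in\mathcal A_{t-1}$
is the sum of two members of $\mathcal A_t$ that differ by $0$ or $A_t$. They
are the members nearest to $U/2$ from below and from above. We call them the
{\em halves} of $U$. Iterating $B(j,r)=\binom{j-1}r+2B(j-1,r-1)$ gives
$$\sum_{t=1}^k2^{t-1}A_t\ \leq\ \sum_{t=1}^k2^{t-1}\binom{q-t}{k-t+1}
\ =\ V-2^k .$$
So any number $U_k$ obtained from $nV$ by taking a half $k$ times satisfies
\begin{equation}\label{eqn:loss}
V^*_k\leq U_k\leq V_k,\qquad |2^kU_k-nV|<V .
\end{equation}
This applies to $V^*_k$ and $V_k$ themselves. The pathological condition
therefore holds for $n\geq S+1$ and fails for $n<S$. The original condition
holds for $n\leq S-1$ and fails for $n>S$. Thus Theorem \ref{thm:main} follows
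from Theorem \ref{thm:exact}. By monotonicity in $n$, it remains to prove
sufficiency in Theorem \ref{thm:exact} when $|n-S|<2$.

In round $t\leq k$, Paul makes the weights of the two successors equal to the
halves of the current weight, as follows. He first splits each row as evenly as
possible. The weight of $\Y$ then differs from a half by a multiple $R$ of
$A_t$, with $|R|\leq(k+1)\binom{q-t}k$. Moving an element of row $r$ across
changes this weight by $\binom{q-t}r$. Write
$$R=\sum_{r=k-t+1}^k g_r\binom{q-t}r$$
with integers $g_r$. Using $(q-t-r)\binom{q-t}r=(r+1)\binom{q-t}{r+1}$
successively from the lowest row upward, we can make $|g_r|\leq q$ for $r<k$.
Since $\binom{q-t}k$ is the largest of these binomial coefficients, it follows
that $|g_k|\leq k+1+kq\leq q^2$. So Paul moves at most $q^2$ elements in each
row.

By induction, after $t$ rounds the number of elements with $\ell\leq t$ lies is
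within $3tq^2$ of $n2^{-t}\binom t\ell$. This last number is huge by Lemma
\ref{lem:est}, so the questions are legal. After $k$ rounds each $x_r$ equals
$\bar x$ up to a negligible relative error.

By (\ref{eqn:loss}), the weight $U_k$ is now within $3\cdot2^{q-k}/S$ of
$2^{q-k}$. If $V^*_k\geq2^{q-k}$, then $U_k\geq2^{q-k}$, and in the
pathological game Paul discards elements to make the weight exactly $2^{q-k}$.
If $V_k\leq2^{q-k}$, then $U_k\leq2^{q-k}$, and in the original game he adds
imaginary elements instead. In either case he works greedily through rows
$r^*,r^*-1,\ldots,0$, changing each row below $r^*$ by at most $q$ elements. By
Lemma \ref{lem:est}(i) and (ii), every row changes by a negligible fraction.
The resulting state is perfect by Theorem \ref{thm:reach}, so Paul wins.
\end{proof}

\begin{exmp}\label{eg:sharp}
For $k=1$ we have $A_1=q-1$. So $2V^*_1$ equals $n(q+1)$ for even $n$ and
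$n(q+1)-(q-1)$ for odd $n$, in agreement with the one-lie theorem of
\cite{EPY05}. If $q=2^i-1$ with $i\geq2$, then $S$ is an even integer and
$F^*_1(q)=S$. If $q=3\cdot4^i-1$ with $i\geq1$, then $\lceil S\rceil=S+1/3$ is
odd and fails the criterion, so $F^*_1(q)=\lceil S\rceil+1$.
\end{exmp}

\section{Hypercube coverings and packings\label{sec:cube}}

Given a strategy for Paul, the answer strings on which one element survives
form a subset of the hypercube $\{\Y,\N\}^q$ of size $V$. Such sets are the
$k$-quasiballs of \cite{EPY05}. In Section 7 of the arXiv version of that paper
it is shown that $F^*_k(q)$ is the least number of $k$-quasiballs that cover
the hypercube, and $F_k(q)$ the greatest number that can be packed in it. The
{\em density} of an optimal covering is $F^*_k(q)/S$. Theorems \ref{thm:main}
and \ref{thm:converse} give the following.

\begin{cor}
Let $k=\lfloor fq\rfloor$ with $f$ fixed, and let $q\to\infty$. If
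$0\leq f<\tau$, then an optimal covering by $k$-quasiballs eventually has at
most three more members than an optimal packing, and its density tends to $1$
exponentially fast. If $\tau<f<1/2$, then its density is bounded away from $1$.
\end{cor}

Our results do not decide what happens in the window
$\tau q-\sqrt q\log q<k<\tau q+C\sqrt q$. Nor do they determine the limiting
density for $\tau<f<1/2$, or show that this limit exists.

\end{document}
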